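\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\n}{\vec{n}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}_g}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\title{Curvature Estimates for Willmore Graphs\\ and Applications to the Bernstein Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Bernstein problem for Willmore graphs of bounded slope: an entire Willmore graph in $\R^3$ whose gradient is bounded, or merely $o(|x|^{1/2})$, is a plane. No smallness and no bound on the energy are assumed. The proof gives an interior curvature estimate depending only on the slope, and we show that this dependence cannot be removed. As applications, we find the optimal hemisphere theorem for the Gauss map of complete Willmore surfaces, and we prove uniqueness for the homogeneous Dirichlet problem on every bounded planar domain.
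\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Willmore Equation and the Bernstein Problem}

Let $\Phi$ immerse an oriented surface $\Sigma$ in $\R^3$, with induced metric $g$, Gauss map $\n$ and second fundamental form $A=\langle d^2\Phi,\n\rangle$. We split $A=Hg+\Ar$, where $H=\frac12\mathrm{Tr}_gA$ is the mean curvature and $\Ar$ is tracefree. The immersion is called Willmore when it is critical for $\int H^2\,d\vol$ under compactly supported variations, that is, when
\begin{equation}\label{will}
LH=0,\qquad\text{where } L:=\Delta_g+|\Ar|^2 .
\end{equation}

Minimal surfaces solve \eqref{will}, and Bernstein's theorem says that entire minimal graphs in $\R^3$ are planes. E. Heinz \cite{Heinz} derived it from the estimate $|A|(0)\le C/R$ for minimal graphs over a disk of radius $R$. In higher dimensions, flatness was proved by J. Moser \cite{Moser} when the gradient is bounded, and by L. Caffarelli, L. Nirenberg and J. Spruck \cite{CNS} when it is $o(|x|^{1/2})$.

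The Bernstein problem for \eqref{will} asks whether entire Willmore graphs are planes as well. J. Chen and T. Lamm \cite{CL} proved that they are if $\int|A|^2\,d\vol<\infty$, and Y. Luo and J. Sun \cite{LS} weakened this to $\int H^2\,d\vol<\infty$. J. Chen and Y. Li \cite{ChLi} treated radial graphs. M. Bergner and R. Jakob \cite{BJ} showed that a Willmore graph over a bounded smooth domain is minimal as soon as $H$ vanishes on the boundary, and drew a Bernstein-type consequence. Graphs of small slope can be handled by perturbing the biharmonic equation, as H. Koch and T. Lamm \cite{KL} do for the Willmore flow. To our knowledge, the problem has remained open for graphs of large bounded slope. The equation has order four, so the De Giorgi--Nash--Moser theory does not apply. The available $\varepsilon$-regularity theorems (see \cite{KS}, \cite{Riv} and \cite{BLM}) all start from an integral bound on the curvature.

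We will show that the equation produces such a bound from the slope alone.

\subsection{Willmore Graphs}

Let $\D_R\subset\R^2$ and $B_R\subset\R^3$ be the open disk and ball of radius $R$ centered at the origin, and let $\D=\D_1$.

\begin{de}
A Willmore graph over a domain $\Omega\subset\R^2$ is a smooth function $u:\Omega\to\R$ such that $\Phi(x)=(x,u(x))$ satisfies \eqref{will}. It is entire if $\Omega=\R^2$. We choose $\n$ pointing upwards and set
$$\omega:=\langle\n,e_3\rangle=\frac1{\sqrt{1+|Du|^2}},\qquad Z:=\{x\in\Omega\,:\,H(x)=0\}.$$
\end{de}

We identify $\Omega$ with $\Sigma=\Phi(\Omega)$. Euclidean derivatives are written $D$, while $\nabla$, $\dv$ and $\Delta$ refer to $g$. Integrals with no specified measure are taken against $d\vol$, and Lebesgue measure is $dx=\omega\,d\vol$. Unless stated otherwise, $C$ is a universal constant. The equations of Weingarten and Codazzi give
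\begin{equation}\label{basic}
|\nabla u|^2=1-\omega^2,\quad \nabla^2u=\omega A,\quad \nabla\omega=-A\nabla u,\quad
-\Delta\omega=|A|^2\omega+2\langle\nabla H,\nabla u\rangle .
\end{equation}
If $\varphi$ is the restriction to $\Sigma$ of a smooth function on $\R^3$, then
\begin{equation}\label{amb}
|\Delta\varphi|\le2|D^2\varphi|+2|H||D\varphi|,\qquad
|\langle\nabla u,\nabla\varphi\rangle|\le|\partial_3\varphi|+\omega|D\varphi| .
\end{equation}

We will need the $\varepsilon$-regularity of E. Kuwert and R. Sch\"atzle (theorem 2.10 in \cite{KS}).

\begin{theo}\label{KS}
There exist $\varepsilon_0,C>0$ with the following property. If $\Phi:\Sigma\to\R^3$ is a Willmore immersion, if $\Phi^{-1}(B_\rho)$ is relatively compact in $\Sigma$, and if $\int_{\Phi^{-1}(B_\rho)}|A|^2\le\varepsilon_0$, then $|A|\le C/\rho$ on $\Phi^{-1}(B_{\rho/2})$.
\end{theo}

\subsection{The Conformal Gauss Map of a Graph}

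The conformal Gauss map of $\Phi$ (see R. Bryant \cite{Bry}) is
$$Y:=H\Big(\Phi,\tfrac{|\Phi|^2-1}2,\tfrac{|\Phi|^2+1}2\Big)+\big(\n,\langle\n,\Phi\rangle,\langle\n,\Phi\rangle\big)\in\R^{4,1}.$$

One step of our proof draws on the work of Y. Bernard, P. Laurain and N. Marque \cite{BLM}, who recover the whole second fundamental form from its tracefree part. They write $H$, up to its average, as the divergence of a bounded vector field, which lets them estimate it by $\Ar$. They then use that $H=Y_5-Y_4$ is only one linear coordinate of $Y$, and trade it for a better one by a conformal transformation. The first idea adapts to graphs, where it needs no smallness. The bounded field is explicit (lemma \ref{field}). We also use a second coordinate of $Y$, namely
$$Y_3=Hu+\omega .$$

\begin{prop}\label{Y3}
On a Willmore graph, $LY_3=0$ and $Y_3=\omega>0$ on $Z$. Hence $F:=Y_3+iH$ has a smooth argument $\vartheta$ with values in $(-\pi,\pi)$, and
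\begin{equation}\label{phase}
\dv\big(|F|^2\nabla\vartheta\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
Since $|A|^2=|\Ar|^2+2H^2$, equations \eqref{will} and \eqref{basic} give
$$L(Hu)=2\langle\nabla H,\nabla u\rangle+2H^2\omega=-L\omega .$$
Where $H=0$ we have $F=\omega>0$, so $F$ avoids $(-\infty,0]$. Finally, $|F|^2\nabla\vartheta=Y_3\nabla H-H\nabla Y_3$ has divergence $Y_3LH-HLY_3=0$.
\end{proof}

The conservation law \eqref{phase} is known. It is the divergence form of the graph equation used by K. Deckelnick and G. Dziuk \cite{DD}, and the vertical component of T. Rivi\`ere's formulation \cite{Riv}. It prevents $H$ from having relatively compact nodal domains, which is essentially the result of \cite{BJ} quoted above. Our contribution is to turn this obstruction into an a priori estimate.

\subsection{Summary of Main Results}

For a Willmore graph over $\D_R$, consider the scale-invariant quantity
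$$\Lambda(R):=\max\left\{\sup_{Z\cap\D_R}\sqrt{1+|Du|^2}\ ,\ \Big(\frac{\vol(\D_R)}{\pi R^2}\Big)^{1/3}\right\},$$
the first entry being omitted if $Z\cap\D_R$ is empty. Then
$$1\le\Lambda(R)\le\sup_{\D_R}\sqrt{1+|Du|^2}.$$

\begin{theo}\label{main}
Let $u$ be an entire Willmore graph. If $Du$ is bounded, or if $|Du(x)|=o(|x|^{1/2})$ as $|x|\to\infty$, then $u$ is affine. More generally, $u$ is affine as soon as
$$\liminf_{R\to\infty}\frac{\Lambda(R)}{\sqrt R}=0 .$$
\end{theo}

Its local counterpart is an estimate of Heinz type.

\begin{theo}\label{heinz}
Every Willmore graph $u\in C^\infty(\overline{\D_R})$ satisfies
$$|A|(0)\le\frac{C\,\Lambda(R)^3}{R}\le\frac CR\Big(1+\|Du\|_{L^\infty(\D_R)}\Big)^3 .$$
\end{theo}

In contrast with minimal graphs, the slope has to appear, and a bound on the height cannot replace it.

\begin{theo}\label{noheinz}
There exist Willmore graphs $u_k\in C^\infty(\overline\D)$ such that $\|u_k\|_{L^\infty(\D)}\to0$ and $|A_k|(0)\to\infty$.
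\end{theo}

We do not decide whether an entire Willmore graph of arbitrary growth must be flat. By theorem \ref{noheinz}, this cannot be proved through Heinz's estimate.

\medskip
We give three applications. The first determines exactly which closed spherical caps can contain the Gauss image of a complete non-flat Willmore surface.

\begin{cor}\label{hemi}
A complete connected Willmore surface in $\R^3$ whose Gauss image lies in a compact subset of an open hemisphere is a plane. This fails for the closed hemisphere.
\end{cor}

The second makes no assumption on the slope. Its first alternative contains the theorems of \cite{CL} and \cite{LS}.

\begin{theo}\label{energy}
An entire Willmore graph $u$ is affine if
$$\liminf_{R\to\infty}\frac1R\int_{\D_R}H^2=0
\qquad\text{or}\qquad
\limsup_{R\to\infty}\frac1{R^2}\int_{\D_R}(1+u^2)H^2<\infty .$$
\end{theo}

The third concerns the Dirichlet problem with zero data. Following work of B. Palmer \cite{Pal} on circular boundaries, A. Dall'Acqua \cite{DA} proved uniqueness for graphs over strictly star-shaped domains. We remove every assumption on the shape, the topology and the regularity of the domain.

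\begin{theo}\label{dir}
Let $\Omega\subset\R^2$ be a bounded domain, and let $u\in C^2(\overline\Omega)$ be a Willmore graph over $\Omega$ with $u=0$ and $Du=0$ on $\partial\Omega$. Then $u\equiv0$.
\end{theo}

\section{Proof of the Main Theorems}

We will bound quantities which are cubic in the curvature by quadratic ones. The argument has four parts:
\begin{itemize}
\item The Willmore equation bounds $\int|H||\Ar|^2$ by the mass of a positive measure carried by $Z$.
\item Pairing this measure with $Y_3$ bounds its mass by terms which are at most quadratic in the curvature.
\item A bounded vector field transfers the control from $\Ar$ to $H$, in weak $L^3$.
\item As $3$ exceeds the critical exponent $2$, the resulting estimate gives regularity at small scales and flatness at large scales.
\end{itemize}

\subsection{Controlling the Nodal Set}

\begin{lem}\label{kato}
On a Willmore graph, the distribution $\mu:=L|H|$ is a nonnegative Radon measure supported in $Z$. If $\varphi\ge0$ is smooth on $\R^3$ and its restriction to $\Sigma$ has compact support, then
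\begin{align}
\int\varphi|H||\Ar|^2&\le\int\varphi\,d\mu+2\int\big(|H||D^2\varphi|+H^2|D\varphi|\big),\label{mass}\\
\int\varphi\,\omega\,d\mu&\le\int\Big(H^2|\partial_3\varphi|+\big(3\omega H^2+2|H||\nabla\omega|\big)|D\varphi|+2\omega|H||D^2\varphi|\Big).\label{flux}
\end{align}
\end{lem}

\begin{proof}
The sign of $\mu$ is Kato's inequality \cite{Kato}: let $\varepsilon\to0$ in
$$\Delta\sqrt{H^2+\varepsilon}\ge\frac{H\Delta H}{\sqrt{H^2+\varepsilon}}\ge-|H||\Ar|^2 .$$
Away from $Z$ we have $L|H|=\pm LH=0$. Inequality \eqref{mass} follows from $\int\varphi\,d\mu=\int|H|L\varphi$ and \eqref{amb}.

By proposition \ref{Y3},
$$\int\varphi\,\omega\,d\mu=\int\varphi Y_3\,d\mu=\int|H|L(\varphi Y_3)=\int|H|\big(2\langle\nabla Y_3,\nabla\varphi\rangle+Y_3\Delta\varphi\big).$$
We insert $Y_3=Hu+\omega$. The function $H|H|$ is $C^1$, and
$$|H|\big(2\langle\nabla(Hu),\nabla\varphi\rangle+Hu\Delta\varphi\big)=\dv\big(H|H|u\nabla\varphi\big)+H|H|\langle\nabla u,\nabla\varphi\rangle .$$
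Therefore
$$\int\varphi\,\omega\,d\mu=\int|H|\big(H\langle\nabla u,\nabla\varphi\rangle+2\langle\nabla\omega,\nabla\varphi\rangle+\omega\Delta\varphi\big),$$
and \eqref{amb} yields \eqref{flux}.
\end{proof}

\subsection{A Bounded Vector Field}

The two lemmas of this subsection hold on any smooth graph. We denote the Gauss curvature by $K$.

\begin{lem}\label{field}
The tangent field $\xi:=\nabla u/(1+\omega)$ satisfies $|\xi|\le1$ and
\begin{equation}\label{xi}
\dv\xi=H+\Ar(\xi,\xi),\qquad \dv(2H\xi-A\xi)=K .
\end{equation}
\end{lem}

The computation is in the appendix. The field $\xi$ plays the part of the Bourgain--Brezis field in \cite{BLM}, and no average has to be subtracted from $H$. We also record two inequalities of a classical type; compare \cite{CL} and \cite{LS}. For $t>0$, let $T_t(s):=\max\{-t,\min\{s,t\}\}$.

\begin{lem}\label{classical}
For every compactly supported Lipschitz function $\eta$ on $\Sigma$,
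\begin{equation}\label{AbyH}
\int\eta^2|A|^2\le8\int\eta^2H^2+16\int|\nabla\eta|^2 .
\end{equation}
If $\D_{2\rho}\subset\Omega$, then
\begin{equation}\label{area}
\vol(\Sigma\cap B_\rho)\le C\rho^2+2\rho\int_{\D_{2\rho}}|H|\,dx .
\end{equation}
\end{lem}

\begin{proof}
We have $|A|^2=4H^2-2K$ and $|2H\xi-A\xi|\le|A|$. Thus \eqref{xi} gives
$$\int\eta^2|A|^2\le4\int\eta^2H^2+4\int|\eta||\nabla\eta||A|,$$
and \eqref{AbyH} follows from Young's inequality.

Next, take $\varphi\in C^\infty_c(\D_{2\rho},[0,1])$ equal to $1$ on $\D_\rho$, with $|D\varphi|\le C/\rho$. Testing $\Delta u=2H\omega$ against $\varphi T_\rho(u)$ and using \eqref{amb}, we find
$$\int_{\{|u|<\rho\}}\varphi|\nabla u|^2\le\rho\int_{\D_{2\rho}}\big(2|H|+|D\varphi|\big)\,dx .$$
Since $1\le|\nabla u|^2+\omega$, this proves \eqref{area}.
\end{proof}

\subsection{Controlling \texorpdfstring{$H$}{H} in Weak \texorpdfstring{$L^3$}{L3}}

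\begin{prop}\label{key}
Let $u\in C^\infty(\overline\D)$ be a Willmore graph and $\Lambda:=\Lambda(1)$. Then
\begin{equation}\label{key1}
\int_{\D_{1/2}}|H||\Ar|^2+\sup_{t>0}\,t^3\,\vol\big(\D_{1/2}\cap\{|H|>t\}\big)\le C\Lambda^3
\end{equation}
and
\begin{equation}\label{key2}
\int_{\D_{1/4}}\omega\,d\mu\le C\Lambda^2 .
\end{equation}
\end{prop}

\begin{proof}
For $0<r\le1$ set
$$S(r):=\Lambda^3+\int_{\D_r}|H||\Ar|^2+\sup_{t>0}\,t^3\,\vol\big(\D_r\cap\{|H|>t\}\big).$$
This is finite and nondecreasing in $r$. Fix $0<r<r'\le1$ and write
$$S:=S(r'),\qquad \sigma:=\Lambda S^{2/3},\qquad E_t:=\D_{r'}\cap\{|H|>t\}.$$
Then $1\le\Lambda^3\le\sigma\le S$ and $\vol(E_t)\le S/t^3$.

In this proof, $a\lesssim b$ means $a\le C(r'-r)^{-k}b$ with universal $C$ and $k$. Let $r_j:=r+j(r'-r)/5$. For $0\le j\le4$, choose $\varphi_j\in C_c^\infty(\D_{r_{j+1}},[0,1])$ equal to $1$ on $\D_{r_j}$, with $|D\varphi_j|+|D^2\varphi_j|\lesssim1$. We view $\varphi_j$ as a function on $\R^3$ independent of $x_3$. Finally, set
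$$b_t:=\min\big\{1,(|H|/t-1)_+\big\}.$$
This Lipschitz function vanishes where $|H|\le t$ and equals $1$ where $|H|\ge2t$.

\medskip\noindent
\textbf{Step 1: lower order terms.} The disk $\D_{r'}$ has mass at most $\pi$ for $\omega\,d\vol$, and at most $\pi\Lambda^3$ for $d\vol$. Applying inequality \eqref{weak} of the appendix to these two measures gives
\begin{equation}\label{low}
\int_{\D_{r'}}\omega\big(|H|+H^2\big)\le CS^{2/3},\qquad\int_{\D_{r'}}\big(|H|+H^2\big)\le C\sigma .
\end{equation}
Moreover $\int_{E_t}H^2\le3S/t$ and $\int_{E_t}|\Ar|^2\le S/t$. On $E_t$ we also have
$$t|A|\le|H||A|\le2H^2+|H|+|H||\Ar|^2 .$$
Hence
\begin{equation}\label{AEt}
\int_{E_t}\big(|A|+|A|^2\big)\le CS/t .
\end{equation}

\medskip\noindent
\textbf{Step 2: the gradient of $H$.} We truncate, as is usual for equations with $L^1$ data \cite{BG}. Let $G_t(s):=\int_0^sT_t$, so that $0\le G_t(s)\le t|s|$. Testing \eqref{will} against $\varphi_jT_t(H)$ gives
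$$\int_{\{|H|<t\}}\varphi_j|\nabla H|^2=\int\varphi_j|\Ar|^2H\,T_t(H)+\int G_t(H)\Delta\varphi_j .$$
By \eqref{amb} and \eqref{low}, for every $t>0$,
\begin{equation}\label{trunc}
\int_{\D_{r_j}\cap\{|H|<t\}}|\nabla H|^2\lesssim t\Big(\sigma+\int_{\D_{r_{j+1}}}|H||\Ar|^2\Big).
\end{equation}
For $j=4$ the right-hand side is at most $2tS$. By the Cauchy--Schwarz inequality, the integral of $|\nabla H|$ over $\D_{r_4}\cap(E_t\setminus E_{2t})$ is therefore $\lesssim(tS)^{1/2}(S/t^3)^{1/2}=S/t$. We sum this over the levels $2^it$, $i\ge0$. Since $|\nabla b_t|\le t^{-1}|\nabla H|\mathbf 1_{\{|H|<2t\}}$ almost everywhere, we obtain
\begin{equation}\label{gradH}
\int_{\D_{r_4}\cap E_t}|\nabla H|+\int_{\D_{r_4}}|\nabla b_t|^2\lesssim S/t .
\end{equation}

\medskip\noindent
\textbf{Step 3: the gradient of $\omega$.} We claim that
\begin{equation}\label{claim}
\int_{\D_{r_3}}|H||\nabla\omega|\lesssim S^{2/3}.
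\end{equation}
Test the last equation of \eqref{basic} against $\varphi_3b_t\,\omega^{1/4}$. As $0<\omega\le1$ and $|\nabla\omega|\le|A|$,
$$\frac14\int\varphi_3b_t\,\omega^{-3/4}|\nabla\omega|^2\le\int_{\D_{r_4}\cap E_t}\Big(|A|^2+2|\nabla H|+|A||\nabla b_t|+|A||D\varphi_3|\Big).$$
By \eqref{AEt} and \eqref{gradH}, the right-hand side is $\lesssim S/t$. Replacing $t$ by $t/2$, we get
\begin{equation}\label{gradw}
\int_{\D_{r_3}\cap E_t}\omega^{-3/4}|\nabla\omega|^2\lesssim S/t\qquad\text{for all }t>0 .
\end{equation}
Now let $t_i:=2^{-i}S^{1/3}$. By \eqref{AEt},
$$\int_{E_{t_0}}|H||\nabla\omega|\le\int_{E_{t_0}}|A|^2\le CS^{2/3}.$$
For $i\ge1$, H\"older's inequality gives
$$\int_{E_{t_i}}\omega^{3/4}\le\pi^{3/4}\,\vol(E_{t_i})^{1/4}\le\pi^{3/4}\,2^{3i/4}.$$
Combining this with \eqref{gradw}, we find
$$\int_{\D_{r_3}\cap(E_{t_i}\setminus E_{t_{i-1}})}|H||\nabla\omega|\lesssim t_i\,2^{3i/8}\,(S/t_i)^{1/2}=2^{-i/8}S^{2/3}.$$
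Summing over $i$ proves \eqref{claim}.

\medskip\noindent
\textbf{Step 4: the tracefree curvature.} We apply \eqref{flux} to $\varphi_2$. Since $\partial_3\varphi_2=0$, estimates \eqref{low} and \eqref{claim} give
\begin{equation}\label{muw}
\int\varphi_2\,\omega\,d\mu\lesssim S^{2/3}.
\end{equation}
On the support of $\mu$ we have $\omega\ge1/\Lambda$, so $\int\varphi_2\,d\mu\lesssim\sigma$. Then \eqref{mass} and \eqref{low} yield
\begin{equation}\label{gain}
\int_{\D_{r_2}}|H||\Ar|^2\lesssim\sigma .
\end{equation}
Using \eqref{gain}, both directly and in \eqref{trunc} with $j=1$, we deduce
\begin{equation}\label{gain2}
\int_{\D_{r_1}\cap E_t}\big(|\Ar|^2+|\nabla b_t|^2\big)\lesssim\sigma/t .
\end{equation}

\medskip\noindent
\textbf{Step 5: the mean curvature.} Test the first identity of \eqref{xi} against the Lipschitz function $\varphi_0b_t\operatorname{sgn}H$. Since $|\xi|\le1$,
$$2t\,\vol(\D_r\cap E_{2t})\le\int\varphi_0b_t|H|\le\int_{\D_{r_1}\cap E_t}\big(|\Ar|+|\nabla b_t|+|D\varphi_0|\big).$$
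By \eqref{gain2}, the first two terms contribute $\lesssim(\sigma/t)^{1/2}(S/t^3)^{1/2}$. By \eqref{low}, the last one contributes $\lesssim\vol(E_t)\le C\sigma/t^2$. As $\sigma\le S$, this shows that
$$t^3\,\vol(\D_r\cap E_{2t})\lesssim(\sigma S)^{1/2}\qquad\text{for all }t>0 .$$

\medskip\noindent
\textbf{Step 6: iteration.} The last inequality, \eqref{gain} and $\Lambda^3\le\sigma$ give $S(r)\lesssim(\sigma S)^{1/2}=\Lambda^{1/2}S^{5/6}$. In terms of $X(r):=S(r)/\Lambda^3$, this reads
$$X(r)\le C(r'-r)^{-k}X(r')^{5/6}\qquad\text{for all }0<r<r'\le1 .$$
We apply it to the radii $1-2^{-i-1}$, $i\ge0$. For every $N\ge1$,
$$X(1/2)\le X(1)^{(5/6)^N}\prod_{i=0}^{N-1}\big(C2^{k(i+2)}\big)^{(5/6)^i}.$$
The product converges and $X(1)$ is finite, so $X(1/2)\le C$. This is \eqref{key1}. Finally, \eqref{muw} with $r=1/4$ and $r'=1/2$ gives \eqref{key2}.
\end{proof}

\begin{remark}
Step 3 only serves to reach the exponent $1/2$ in theorem \ref{main}. For bounded slope, the cruder bound $\int|H||\nabla\omega|\le\int|H||A|\le C\sigma$ would be enough.
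\end{remark}

\subsection{Proof of theorem \ref{main}}

We first deal with graphs whose mean curvature has a sign.

\begin{lem}\label{sign}
An entire Willmore graph with $H\ge0$ everywhere, or with $H\le0$ everywhere, is affine.
\end{lem}

\begin{proof}
The Euclidean divergence of $\omega Du$ is $2H$, and $|\omega Du|\le1$. Hence
\begin{equation}\label{HL1}
\int_{\D_\rho}|H|\,dx\le\pi\rho\qquad\text{for all }\rho>0 .
\end{equation}
By \eqref{area}, $\vol(\Sigma\cap B_\rho)\le C\rho^2$ for all $\rho$. The logarithmic cut-off \eqref{log} then provides compactly supported functions $\eta_k$, equal to $1$ on $\Sigma\cap B_k$, with $\int|\nabla\eta_k|^2\to0$.

The function $f:=1+|H|$ is smooth and superharmonic by \eqref{will}. Testing $\Delta f\le0$ against $\eta_k^2/f$ gives
$$\int\eta_k^2|\nabla\log f|^2\le4\int|\nabla\eta_k|^2 .$$
So $H$ is constant, and $H=0$ by \eqref{HL1}. Now \eqref{AbyH} applied to $\eta_k$ shows that $A=0$.
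\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We apply \eqref{key2} to $x\mapsto u(Rx)/R$. The mass of $\mu$ scales like the inverse of a length, so
$$\int_{\D_{R/4}}\omega\,d\mu\le\frac{C\Lambda(R)^2}{R}.$$
The right-hand side tends to $0$ along a sequence $R\to\infty$. Since $\omega>0$, this forces $\mu=0$. Thus $|H|$ solves $L|H|=0$, and it is smooth and superharmonic. By the strong maximum principle, it vanishes everywhere or nowhere. In both cases lemma \ref{sign} applies.
\end{proof}

\subsection{Proof of theorem \ref{heinz}}

\begin{proof}
By scaling and translating, we may take $R=1$ and $u(0)=0$. Let $\Lambda:=\Lambda(1)$, let $\theta\in(0,1/4]$ be a constant to be fixed, and put $\rho_0:=\theta\Lambda^{-3}$. For $\rho\le\rho_0$, estimates \eqref{key1} and \eqref{weak} give
$$\int_{\D_{2\rho}}|H|\,dx\le C\Lambda\rho^{4/3}\le C\rho .$$
By \eqref{area}, $\vol(\Sigma\cap B_\rho)\le C\rho^2$ for these radii. A second use of \eqref{key1} and \eqref{weak} yields
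$$\int_{\Sigma\cap B_{\rho_0}}H^2\le C\Lambda^2\rho_0^{2/3}=C\theta^{2/3}.$$
We insert in \eqref{AbyH} the logarithmic cut-off \eqref{log} between the radii $\theta\rho_0$ and $\rho_0$, and obtain
$$\int_{\Sigma\cap B_{\theta\rho_0}}|A|^2\le C\theta^{2/3}+\frac C{|\log\theta|}.$$
For a universal choice of $\theta$, this is at most $\varepsilon_0$. Theorem \ref{KS} then gives $|A|(0)\le C/(\theta\rho_0)\le C\Lambda^3$.
\end{proof}

\subsection{Corrugated Willmore Graphs}\label{example}

Our examples come from the cylinder over Euler's rectangular elastica. Let $\alpha$ solve
$$\alpha''=-\tfrac12\sin\alpha,\qquad\alpha(0)=0,\qquad\alpha'(0)=1 .$$
Then $(\alpha')^2=\cos\alpha$, so $\alpha$ is periodic and oscillates between $-\pi/2$ and $\pi/2$. The map
$$\Phi_0(s,y):=\Big(\int_0^s\cos\alpha,\ y,\ -2\alpha'(s)\Big),\qquad(s,y)\in\R^2,$$
is a real-analytic isometric immersion with normal $\n_0=(-\sin\alpha,0,\cos\alpha)$. It has $H=\alpha'/2$ and $|\Ar|^2=(\alpha')^2/2$. Since $\alpha'''=-(\alpha')^3/2$, it is a complete Willmore surface.

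The function $\omega_0:=\langle\n_0,e_3\rangle=\cos\alpha$ is nonnegative, and vanishes exactly on a discrete family of lines $\{s=s_j\}$. The horizontal projection $p_0$ of $\Phi_0$ is a homeomorphism of $\R^2$. So the cylinder is the graph of a continuous function, with vertical tangent planes along these lines.

We will tilt finitely many of these tangent planes at once. The tool is the following theorem of P. Lax \cite{Lax} and B. Malgrange \cite{Mal}.

\begin{theo*}
Let $P$ be a linear elliptic operator with real-analytic coefficients on $\R^2$. For every $f\in L^2_{\mathrm{loc}}(\R^2)$, the equation $Pw=f$ has a solution on $\R^2$. If $O\subset\R^2$ is open and $\R^2\setminus O$ has no compact component, then every solution of $Pw=0$ on $O$ is a limit in $C^\infty_{\mathrm{loc}}(O)$ of solutions on $\R^2$.
\end{theo*}

\begin{proof}[Proof of theorem \ref{noheinz}]
Fix an integer $k\ge1$. Choose a closed square $Q=[-a,a]^2$ whose interior contains $p_0^{-1}(\overline{\D_{2k}})$, and an open disk $U\supset Q$. For small $w\in W^{6,2}(U)$, let $\mathcal W(w)$ be the quantity $\Delta H+|\Ar|^2H$ of the immersion $\Phi_0+w\n_0$. As $W^{2,2}(U)$ is an algebra of continuous functions, $\mathcal W$ is a smooth map into $W^{2,2}(U)$. Its linearization $P$ at $0$ has analytic coefficients on $\R^2$ and principal part $\frac12\Delta^2$. By the theorem above and elliptic regularity, $P:W^{6,2}(U)\to W^{2,2}(U)$ is onto.

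The set $\Gamma:=Q\cap\{\omega_0=0\}$ is a finite union of parallel segments. Surround them by thin open rectangles with disjoint closures, and call their union $O$. Each segment is mapped by $\Phi_0$ into a straight line. On the corresponding rectangle, let $w_0$ be the normal component of the unit infinitesimal rotation about this line. Rotations preserve \eqref{will}, so $Pw_0=0$. Along the segment, $|\partial_sw_0|=1$ and $\partial_s\Phi_0=\pm e_3$. We can therefore choose the direction of each rotation so that $\langle\nabla w_0,e_3\rangle=-1$ on $\Gamma$.

The complement of $O$ is connected and unbounded. Hence there is a solution $w$ of $Pw=0$ on $\R^2$ with $\langle\nabla w,e_3\rangle\le-1/2$ near $\Gamma$. By the implicit function theorem, there are solutions $w_\varepsilon=\varepsilon w+O(\varepsilon^2)$ of $\mathcal W(w_\varepsilon)=0$ in $W^{6,2}(U)$. They are smooth by elliptic regularity. The vertical component of the normal of $\Phi_\varepsilon:=\Phi_0+w_\varepsilon\n_0$ is
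$$\omega_\varepsilon=\omega_0-\varepsilon\langle\nabla w,e_3\rangle+O(\varepsilon^2),$$
uniformly on $Q$. For small $\varepsilon>0$, it is at least $\varepsilon/4$ on a fixed neighborhood of $\Gamma$. It is also positive on the rest of $Q$, where $\omega_0$ has a positive lower bound.

The horizontal projection $p_\varepsilon$ of $\Phi_\varepsilon$ thus has positive Jacobian on $Q$. Being uniformly close to $p_0$, it has degree one over each point of $\D_{2k}$. Each such point therefore has exactly one preimage in $Q$, and $\Phi_\varepsilon$ defines a Willmore graph $v_k$ over $\D_{2k}$. The height of $\Phi_0$ is at most $2$ in absolute value, and $|A|=1$ at $(0,0)$. So for small $\varepsilon$ we have $|v_k|\le3$, and $|A|\ge1/2$ above the origin. The functions $u_k(x):=v_k(kx)/k$ have the required properties.
\end{proof}

\section{Applications}

\subsection{Proof of Corollary \ref{hemi}: the Gauss Image}

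\begin{proof}
After a rotation, $\langle\n,e_3\rangle\ge m>0$. The horizontal projection $p$ then satisfies $|dp(X)|\ge m|X|$ for all tangent vectors $X$. Since the surface is complete, $p$ is a covering of $\R^2$, hence a diffeomorphism. The surface is thus an entire graph with $|Du|\le1/m$, and theorem \ref{main} applies. The cylinder $\Phi_0$ of subsection \ref{example} is complete and is not a plane, and its Gauss image lies in the closed upper hemisphere.
\end{proof}

\subsection{Proof of Theorem \ref{energy}: Growth of the Energy}

\begin{proof}
Assume the first alternative, and let $W:=\int_{\D_{8R}}H^2$. The Cauchy--Schwarz inequality gives $\int_{\D_{8R}}|H|\,dx\le CR\sqrt W$. By \eqref{area}, $\vol(\Sigma\cap B_{4R})\le CR^2(1+\sqrt W)$. Then \eqref{AbyH} yields $\int_{\Sigma\cap B_{2R}}|A|^2\le C(1+W)$. We apply \eqref{flux} to a standard cut-off between $B_R$ and $B_{2R}$:
$$\int_{\Sigma\cap B_R}\omega\,d\mu\le\frac CR\int_{\Sigma\cap B_{2R}}|A|^2+\frac C{R^2}\int_{\D_{2R}}|H|\,dx\le\frac{C(1+W)}R .$$
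Hence $\mu=0$, and we conclude as in the proof of theorem \ref{main}.

Assume now the second alternative. We have $|F|^2\le(1+2u^2)H^2+2\omega$. So there is a constant $C_0$, depending on $u$, with $\int_{\D_R}|F|^2\le C_0R^2$ for $R\ge1$. We follow the Liouville argument of H. Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN}. Testing \eqref{phase} against $\eta^2\vartheta$ gives
$$\int\eta^2|F|^2|\nabla\vartheta|^2\le4\pi^2\int|F|^2|\nabla\eta|^2 .$$
With the cut-off \eqref{log} in the variable $x\in\R^2$, the right-hand side tends to $0$ as $\rho_2\to\infty$. So $\vartheta$ is constant, $H=|F|\sin\vartheta$ does not change sign, and lemma \ref{sign} applies.
\end{proof}

\subsection{Proof of Theorem \ref{dir}: the Dirichlet Problem}

\begin{proof}
The function $F$ is continuous on $\overline\Omega$ and avoids $(-\infty,0]$ there, so $\vartheta$ is continuous on $\overline\Omega$. On $\partial\Omega$ we have $Y_3=1$, hence $|\vartheta|<\pi/2$. The strong maximum principle for \eqref{phase} gives $|\vartheta|<\pi/2$ in $\Omega$, that is, $Y_3>0$. Consequently $\Delta Y_3=-|\Ar|^2Y_3\le0$, and $Y_3\ge1$ in $\Omega$.

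Take an open disk contained in $\Omega$ whose boundary meets $\partial\Omega$ at a point $x_0$. On this disk $|u|+|Du|^2=O(|x-x_0|^2)$, and therefore
$$Y_3-1=Hu+\omega-1=O(|x-x_0|^2).$$
Since $u\in C^2(\overline\Omega)$, the operator $\Delta_g$ is uniformly elliptic with bounded coefficients. Hopf's boundary lemma and the strong maximum principle force $Y_3\equiv1$.

Then $LY_3=0$ gives $\Ar\equiv0$, so the graph lies in a plane or in a round sphere. This plane or sphere is tangent to $\{x_3=0\}$ at every point of $\partial\Omega$, and $\partial\Omega$ has more than one point. It is therefore the plane $\{x_3=0\}$.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{field}}

By \eqref{basic}, $|\xi|^2=\frac{1-\omega}{1+\omega}\le1$, and for every tangent vector $X$,
$$\nabla_X\xi=\frac{\omega}{1+\omega}AX+\langle A\xi,X\rangle\,\xi .$$
Observe that $\frac{2\omega}{1+\omega}+|\xi|^2=1$. Taking the trace gives
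$$\dv\xi=\frac{2\omega}{1+\omega}H+H|\xi|^2+\Ar(\xi,\xi)=H+\Ar(\xi,\xi).$$
The symmetric tensor $N:=2H\,\mathrm{Id}-A$ is divergence free by the Codazzi equation. The Cayley--Hamilton theorem gives $NA=K\,\mathrm{Id}$. Thus
$$\dv(N\xi)=\frac{\omega}{1+\omega}\mathrm{Tr}(NA)+\langle A\xi,N\xi\rangle=\Big(\frac{2\omega}{1+\omega}+|\xi|^2\Big)K=K .$$

\subsection*{Two Elementary Inequalities}

Let $m$ be a measure of total mass at most $a$, and suppose that $m(\{|f|>t\})\le S/t^3$ for all $t>0$. For $p\in\{1,2\}$ and $\tau>0$, the layer cake formula gives $\int|f|^p\,dm\le a\tau^p+\frac p{3-p}S\tau^{p-3}$. Choosing $\tau=(S/a)^{1/3}$, we obtain
\begin{equation}\label{weak}
\int|f|^p\,dm\le3\,S^{p/3}a^{1-p/3}.
\end{equation}

Let now $\rho_2\ge2\rho_1>0$, and let $m$ be a measure on a Euclidean space such that $m(\{|x|<\rho\})\le C_0\rho^2$ for $\rho_1\le\rho\le\rho_2$. Summing over dyadic annuli shows that
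\begin{equation}\label{log}
\eta(x):=\min\Big\{1,\frac{\log_+(\rho_2/|x|)}{\log(\rho_2/\rho_1)}\Big\}\qquad\text{satisfies}\qquad\int|D\eta|^2\,dm\le\frac{C\,C_0}{\log(\rho_2/\rho_1)} .
\end{equation}

\end{document}
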